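\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Sn}[1]{\overline{S}^*_{#1}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\supp}{supp}

\title[Efficient cycles: an elementary approach]{An elementary approach to efficient cycles \\ of hyperbolic manifolds}
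\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a complete finite-volume hyperbolic manifold of dimension at least $3$. Building on work of Jungreis and Kuessner, Frigerio, Grammatica and Martelli proved that all the efficient cycles of $N$ are equidistributed if and only if $N$ is not commensurable with the Gieseking manifold. We give a short proof of this theorem, which also reproves the results of Jungreis and Kuessner on which it relied. A packing argument replaces the measure classification for unipotent actions, and an average over the cusp groups replaces the construction by spines and towers of coverings.
\end{abstract}

\maketitle

\section*{Introduction}

The simplicial volume $\|N\|$ of an oriented manifold $N$, defined by Gromov in~\cite{Gromov}, is the infimum of the $\ell^1$-norms of its real fundamental cycles. When $N$ has cusps, one uses relative cycles of its natural compactification. For a complete finite-volume hyperbolic $n$-manifold, Gromov and Thurston showed that $\|N\|=\vol(N)/v_n$, where $v_n$ is the volume of the regular ideal $n$-simplex~\cite{Gromov,Thurston}.

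Straight fundamental cycles whose norms tend to $\|N\|$ form a \emph{minimizing sequence}. They can be regarded as signed measures on the space of possibly ideal geodesic simplices, and their limits are called \emph{efficient cycles} (precise definitions are given in Section~\ref{prelim}). The smearing construction leads to a multiple of the measure $\mu_\eq$, which is spread uniformly over the regular ideal simplices, with signs given by orientation. Multiples of $\mu_\eq$ are called \emph{equidistributed}.

For $n\geq 3$, Jungreis proved that a closed manifold has no other efficient cycle~\cite{Jungreis}. Kuessner extended equidistribution to cusped manifolds, leaving aside a class of $3$-manifolds that he called Gieseking-like~\cite{Kuessner}. Frigerio, Grammatica and Martelli completed the picture with the following three results, of which the second is the main one. Throughout the paper, $N$ is a connected, oriented, complete hyperbolic manifold of finite volume and of dimension $n\geq 3$.

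\begin{thmintro}[\cite{FGM}]\label{mass:thm}
Every efficient cycle of $N$ has total variation $\|N\|$.
\end{thmintro}

\begin{thmintro}[\cite{FGM}]\label{main:thm}
The following alternative holds.
\begin{enumerate}
\item If $N$ is not commensurable with the Gieseking manifold, every minimizing sequence for $N$ converges to $\mu_\eq/(2v_n)$.
\item If $N$ is commensurable with the Gieseking manifold, some efficient cycle of $N$ is not equidistributed.
\end{enumerate}
\end{thmintro}

A decomposition $T$ of a $3$-manifold into regular ideal tetrahedra defines a finitely supported measure $\mu_T$. It gives mass $\pm 1/24$, according to orientation, to each ordering of the vertices of each tetrahedron.

\begin{thmintro}[\cite{FGM}]\label{explicit:thm}
If $n=3$ and $T$ is a decomposition of $N$ into regular ideal tetrahedra, then $\mu_T$ is an efficient cycle of $N$.
\end{thmintro}

The purpose of this paper is to give simpler proofs of these theorems. No result of~\cite{Jungreis,Kuessner,FGM} is assumed. Apart from textbook material, we use only the three classical facts on volumes listed in Subsection~\ref{facts:sub}. The argument differs from the existing one in three places.
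\begin{enumerate}
\item In~\cite{FGM}, Theorem~\ref{mass:thm} is proved by sorting simplices according to their inradius and incenter, after separate lemmas on their signs and shapes. Here the mass, the sign and the support of an efficient cycle are all read off from one chain of inequalities.
\item The proof of Theorem~\ref{main:thm}(1) in~\cite{FGM} starts from Kuessner's description of efficient cycles. That description rests on ergodic decomposition and on the classification of invariant measures for unipotent actions (see~\cite{Dani,Ratner}). We instead count disjoint translates of a small set of tetrahedra. No measure classification, mixing or ergodic theorem is invoked.
\item The proof of Theorem~\ref{explicit:thm} in~\cite{FGM} uses special spines to build economical triangulations of a tower of coverings, whose existence is a separability theorem of Hamilton~\cite{Hamilton}. We take one triangulation of $N$ itself, and average each vertex over a large square in its cusp group.
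\end{enumerate}

Several ideas are borrowed. The reduction to measures invariant under a reflection group, and the study of one vertex at a time, come from~\cite{Jungreis,Kuessner}. The passage from an atom to commensurability comes from~\cite{FGM}. The density of the reflection group for $n\geq 4$ is known; see e.g.\ the proof of~\cite[Corollary 2.4.2]{Calegari}. Proposition~\ref{rigidity:prop} is a very special case of known measure rigidity theorems~\cite{Dani,Ratner,Shah}, and other short arguments for horospherical measures appear in~\cite{Coudene,Schapira}. Our proof of it combines an estimate in the spirit of Sullivan's shadow lemma~\cite{Sullivan} with the Mautner phenomenon. Finally, the averaging in Section~\ref{nonunique:sec} is a form of Gromov's diffusion of chains~\cite{Gromov}, close to the operator that L\"oh uses for amenable normal subgroups~\cite{Loeh}. The bound it gives for the simplicial volume in terms of ideal triangulations was obtained by duality in~\cite{FM}.

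\subsection*{Plan of the paper}
Section~\ref{prelim} fixes the definitions. In Section~\ref{properties:sec} we prove Theorem~\ref{mass:thm} and the invariance of efficient cycles under reflections. Section~\ref{unique:sec} deals with uniqueness. Section~\ref{nonunique:sec} contains the proof of Theorem~\ref{explicit:thm} and the deduction of Theorem~\ref{main:thm}.

\section{Preliminaries}\label{prelim}

Write $N=\Gamma\backslash\matH^n$ and $G=\isom(\matH^n)$, and let $G^+$ be the identity component of $G$.

\subsection{Cusps}
Let $\calP\subseteq\partial\matH^n$ be the set of parabolic fixed points of $\Gamma$. It is countable, and it is empty if $N$ is closed. Fix a $\Gamma$-invariant family of small disjoint closed horoballs $B_p$ centered at the points $p\in\calP$. For $t\geq0$, let $B_p(t)\subseteq B_p$ be the horoball at distance $t$ from $\partial B_p$, and let $V_t\subseteq N$ be the image of $\bigcup_p B_p(t)$. The sets $N\setminus V_t$ are relatively compact and exhaust $N$. The inclusions identify all the groups $H_n(N,V_t;\R)\cong\R$, together with their fundamental classes. For each $t$, the infimum of the $\ell^1$-norms of the fundamental cycles of $(N,V_t)$ is $\|N\|$.

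\subsection{Straight chains}
For a set $Z$, let $C_q(Z)=\R[Z]^{\otimes(q+1)}$ be the vector space with basis $Z^{q+1}$, endowed with the $\ell^1$-norm. The boundary operator is $\partial=\sum_j(-1)^j\partial_j$, where $\partial_j$ deletes the $j$-th entry. The \emph{alternation}
$$
\alt(z_0,\dots,z_q)=\frac{1}{(q+1)!}\sum_{\tau\in\mathfrak{S}_{q+1}}\operatorname{sgn}(\tau)\,(z_{\tau(0)},\dots,z_{\tau(q)})
$$
is a chain map, and the chains in its image are called \emph{alternating}. An alternating $q$-chain $c$ satisfies
\begin{equation}\label{alt:eq}
\partial c=(-1)^j(q+1)\,\partial_jc\qquad\text{for every } j.
\end{equation}

A tuple of points of $\matH^n$ spans a straight singular simplex. The \emph{straight chains} of $N$ are the projections of the elements of $C_*(\matH^n)$, that is, the linear combinations of $\Gamma$-orbits of tuples. Straightening and alternation do not increase norms and, horoballs being convex, they preserve classes in $H_n(N,V_t;\R)$.

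\subsection{Spaces of simplices}\label{spaces:sub}
In the projective model, the geodesic simplex spanned by a tuple of points of $\overline{\matH^n}$ is its Euclidean convex hull. The simplex is \emph{nondegenerate} if the points are affinely independent. Let $\Sn{q}(\matH^n)\subseteq(\overline{\matH^n})^{q+1}$ be the open set of nondegenerate $q$-simplices, and put $\Sn{q}(N)=\Gamma\backslash\Sn{q}(\matH^n)$.

For $q\geq2$, the incenter of the triangle spanned by the first three vertices is a continuous equivariant map $\Sn{q}(\matH^n)\to\matH^n$. Hence $G$ acts properly on $\Sn{q}(\matH^n)$, and $\Sn{q}(N)$ is locally compact, Hausdorff and second countable. It also follows that the simplices in a compact subset of $\Sn{q}(N)$ all meet a fixed compact subset of $N$.

For $\sigma\in\Sn{n}(N)$, we denote by $\varepsilon(\sigma)=\pm1$ the orientation and by $\vol(\sigma)$ the volume of a lift of $\sigma$.

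\subsection{Classical facts on volumes}\label{facts:sub}
We use the following results.
\begin{itemize}
\item[(V1)] For $q\geq 2$, a geodesic $q$-simplex has volume at most $v_q<\infty$, with equality exactly when it is regular and ideal~\cite{HM}.
\item[(V2)] The volume is continuous on $\Sn{n}(\matH^n)$~\cite[Theorem 11.4.2]{Ratcliffe}.
\item[(V3)] $\vol(N)=v_n\|N\|$ (\cite{Gromov,Thurston}; see also~\cite{FP} for the cusped case).
\end{itemize}

\subsection{Efficient cycles}
A sequence $c_i$ of straight alternating $n$-chains of $N$ is \emph{minimizing} if $\|c_i\|\to\|N\|$ and $c_i$ is a fundamental cycle of $(N,V_{t_i})$, where $t_i\to\infty$. Let $\Theta(c_i)$ be the signed measure on $\Sn{n}(N)$ obtained by replacing each nondegenerate simplex with its Dirac mass and discarding the degenerate ones. If $\Theta(c_i)\to\mu$ in the weak-* topology, we say that $c_i$ \emph{converges} to $\mu$ and that $\mu$ is an \emph{efficient cycle}. Since the norms are bounded, any continuous function vanishing at infinity may serve as a test function. Moreover $\|\mu\|\leq\|N\|$.

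The definition in~\cite{FGM} is phrased with thin parts and prescribes rates of convergence. A sequence which is minimizing in that sense is minimizing in ours, and the converse holds after passing to a subsequence. The efficient cycles are therefore the same.

\subsection{Regular simplices and reflections}
Fix a positively oriented regular ideal simplex $\Delta_0=(\xi_0,\dots,\xi_n)$. The map $g\mapsto g\Delta_0$ identifies $\Gamma\backslash G$ with the closed set $\reg(N)\subseteq\Sn{n}(N)$ of regular ideal simplices. The positively oriented ones form the component
$$
X=\Gamma\backslash G^+ .
$$
By definition, $\mu_\eq$ is $\varepsilon$ times the $G$-invariant measure of total mass $2\vol(N)$ on $\reg(N)$.

Let $r_j$ be the reflection in the face $\partial_j\Delta_0$, and let $R<G$ be the group generated by $r_0,\dots,r_n$. It acts on $\reg(N)$ on the right. Since $n\geq3$, the only regular ideal simplices with the same $j$-th face as $g\Delta_0$ are $g\Delta_0$ and $gr_j\Delta_0$. Indeed, put a vertex of that face at $\infty$ in the half-space model. Its other $n-1\geq 2$ vertices can be completed in exactly two ways to a regular Euclidean simplex of $\R^{n-1}$.

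\section{Mass and symmetry of efficient cycles}\label{properties:sec}

In this section $c_i$ is a minimizing sequence converging to $\mu$. Functions of simplices are extended linearly to chains.

Let $\varphi\colon N\to[0,1]$ be smooth and compactly supported. Denoting lifts to $\matH^n$ by a tilde, we set
$$
I_\varphi(\sigma)=\varepsilon(\sigma)\int_{\widetilde\sigma}\widetilde\varphi\;d\!\vol\, ,\qquad \sigma\in\Sn{n}(N).
$$

\begin{lemma}\label{test:lemma}
The function $I_\varphi$ is continuous and vanishes at infinity.
\end{lemma}
\begin{proof}
Suppose that $\Delta_k\to\Delta$ in $\Sn{n}(\matH^n)$. The indicator functions converge almost everywhere and, by (V2), so do their integrals. By Scheff\'e's lemma they converge in $L^1$. This gives continuity.

Let now $\Delta\in\Sn{n}(\matH^n)$ and $0<r\leq1$. A shortest segment from an interior point of $\Delta$ to $\partial\Delta$ meets a facet orthogonally. By (V1), the set of points of $\Delta$ within distance $r$ of $\partial\Delta$ therefore has volume at most
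$$
(n+1)\,v_{n-1}\int_0^r\cosh^{n-1}(s)\,ds\leq Cr ,
$$
where $C$ depends only on $n$.

Given $\delta>0$, choose $r$ with $Cr<\delta$ and a compact set $K\subseteq\matH^n$ projecting onto $\supp\varphi$. If $|I_\varphi(\sigma)|\geq\delta$, then $\widetilde\sigma\cap\supp\widetilde\varphi$ has volume greater than $Cr$. Hence some lift of $\sigma$ contains a ball of radius $r$ centered in $K$. The tuples whose convex hull contains such a ball are nondegenerate, and they form a closed subset of the compact space $(\overline{\matH^n})^{n+1}$. So $|I_\varphi|<\delta$ outside a compact subset of $\Sn{n}(N)$.
\end{proof}

The next statement contains Theorem~\ref{mass:thm}.

\begin{prop}\label{mass:prop}
We have $\|\mu\|=\|N\|$ and $\mu=\varepsilon|\mu|$, and $\mu$ is supported on $\reg(N)$.
\end{prop}
\begin{proof}
For large $i$ the closed form $\varphi\,d\!\vol$ vanishes on $V_{t_i}$, so its integral $I_\varphi(c_i)$ over the fundamental cycle $c_i$ equals $\int_N\varphi\,d\!\vol$. (Degenerate simplices contribute nothing.) Lemma~\ref{test:lemma} now gives $\int I_\varphi\,d\mu=\int_N\varphi\,d\!\vol$. Letting $\varphi$ increase to $1$ and using (V1) and (V3), we obtain
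$$
v_n\|N\|=\vol(N)=\int\varepsilon\vol\,d\mu\leq\int\vol\,d|\mu|\leq v_n\|\mu\|\leq v_n\|N\| .
$$
All three inequalities are thus equalities. The first gives $\mu=\varepsilon|\mu|$, the second gives the support by (V1), and the third gives the mass.
\end{proof}

\begin{cor}\label{bounded:cor}
Let $F$ be a bounded function of the $n$-simplices of $N$, degenerate or not, which is continuous on $\Sn{n}(N)$. Then $F(c_i)\to\int F\,d\mu$.
\end{cor}
\begin{proof}
Given $\delta>0$, choose a continuous compactly supported $\psi\colon\Sn{n}(N)\to[0,1]$ with $\int\psi\,d|\mu|>\|N\|-\delta$, and extend it by zero to degenerate simplices. If $c_i=\sum_\sigma a_{i,\sigma}\sigma$, then
$$
\sum_\sigma|a_{i,\sigma}|\,(1-\psi(\sigma))\leq\|c_i\|-(\varepsilon\psi)(c_i)\longrightarrow\int(1-\psi)\,d|\mu|<\delta .
$$
For large $i$, replacing $F$ with the test function $\psi F$ thus changes each of $F(c_i)$ and $\int F\,d\mu$ by at most $\delta\|F\|_\infty$.
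\end{proof}

\begin{prop}\label{reflection:prop}
The measure $|\mu|$ on $\reg(N)$ is $R$-invariant.
\end{prop}
\begin{proof}
Let $f$ be continuous and compactly supported on $\Sn{n-1}(N)$, and extend it by zero to degenerate simplices. For large $i$ no simplex in its support lies in $V_{t_i}$ (see Subsection~\ref{spaces:sub}), so $f(\partial c_i)=0$. By~\eqref{alt:eq} we get $f(\partial_jc_i)=0$, and Corollary~\ref{bounded:cor} gives $\int f\circ\partial_j\,d\mu=0$. Hence $(\partial_j)_*\mu=0$.

If $A\subseteq X$ is compact, the preimage of $\partial_jA$ in $\reg(N)$ is $A\sqcup Ar_j$. Therefore
$$
0=\mu(A)+\mu(Ar_j)=|\mu|(A)-|\mu|(Ar_j).
$$
Since $r_j$ is an involution exchanging the two components of $\reg(N)$, it preserves $|\mu|$.
\end{proof}

\section{Manifolds with only one efficient cycle}\label{unique:sec}

By Propositions~\ref{mass:prop} and~\ref{reflection:prop}, we have to understand the finite positive $R$-invariant measures on $\Gamma\backslash G$.

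\subsection{The reflection group}

\begin{lemma}\label{dense:lemma}
If $n\geq4$, then $R$ is dense in $G$.
\end{lemma}
\begin{proof}
The dihedral angle $\theta$ of $\Delta_0$ is that of a regular Euclidean $(n-1)$-simplex, so $2\cos\theta=2/(n-1)$. This number is not an algebraic integer, hence $\theta/\pi$ is irrational.

Let $e_0,\dots,e_n\in\R^{n,1}$ be unit normals to the facets of $\Delta_0$. For $j<k$, the product $r_jr_k$ is a rotation by $2\theta$ of the plane spanned by $e_j$ and $e_k$. The closure of $R$ thus contains all the rotations of this plane, so its Lie algebra contains $e_j\wedge e_k\in\Lambda^2\R^{n,1}\cong\mathfrak{so}(n,1)$. These elements span $\mathfrak{so}(n,1)$, because the $e_j$ form a basis of $\R^{n,1}$. The closure of $R$ therefore contains $G^+$, and it also contains a reflection.
\end{proof}

If $n=3$, then $\theta=\pi/3$, and $R$ acts simply transitively on the tiles of a tiling of $\matH^3$ by regular ideal tetrahedra. The reflections in the three faces through $\xi_j$ generate a Euclidean triangle group. Its translations form a discrete group $L_j\cong\Z^2$ of parabolic isometries fixing $\xi_j$.

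\begin{lemma}\label{orbit:lemma}
Let $n=3$. Then $N$ is commensurable with the Gieseking manifold if and only if $R$ has a finite orbit in $\reg(N)$. If the orbit of $\Gamma g$ is finite, then $\Gamma\cap gRg^{-1}$ has finite index in $\Gamma$.
\end{lemma}
\begin{proof}
The orbit of $\Gamma g$ is finite exactly when $\Gamma\cap gRg^{-1}$ has finite index in $gRg^{-1}$. In that case the intersection has finite covolume, so it has finite index in $\Gamma$ too. Thus a finite orbit exists if and only if $\Gamma$ is commensurable with a conjugate of $R$. The Gieseking manifold is glued from one regular ideal tetrahedron. Up to conjugacy, its group is therefore a finite-index subgroup of the symmetry group of the tiling, and so is $R$.
\end{proof}

\subsection{Measures invariant under a parabolic lattice}
In this subsection $n=3$, and $m$ is the $G^+$-invariant probability measure on $X$.

\begin{prop}\label{rigidity:prop}
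Let $L\cong\Z^2$ be a discrete group of parabolic elements of $G^+$ fixing $\xi\in\partial\matH^3$. Let $\nu$ be a finite positive $L$-invariant measure on $X$ such that $g(\xi)\notin\calP$ for $\nu$-almost every $\Gamma g$. Then $\nu=\|\nu\|\,m$.
\end{prop}

In $G^+=\mathrm{PSL}_2(\matC)$ we write
$$
u_z=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
u^-_z=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad
a_t=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix}
$$
for $z\in\matC$ and $t\in\matC^*$. We choose coordinates so that $\xi=\infty$ and $L=\{u_z: z\in\Lambda\}$, where $\Lambda\subseteq\matC$ is a lattice containing $1$. The image of a measure $\eta$ under right multiplication by $g$ is denoted by $\eta g$.

The first lemma is a case of Moore's theorem~\cite{Moore}. We include the usual argument.

\begin{lemma}\label{mautner:lemma}
A finite $u_1$-invariant measure $\eta\ll m$ on $X$ is a multiple of $m$.
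\end{lemma}
\begin{proof}
The function $\ell(g)=\|\eta g-\eta\|$ is continuous, since $\eta$ has a density in $L^1(m)$. Moreover $\ell(hgh')=\ell(g)$ whenever $h$ and $h'$ preserve $\eta$. As the integer $k$ tends to infinity,
$$
u_{2k}\,u^-_{1/(2k)}\,u_{-k}=\begin{pmatrix}2&0\\1/(2k)&1/2\end{pmatrix}\longrightarrow a_4 ,
$$
so $\ell(a_4)=\lim_k\ell(u^-_{1/(2k)})=0$. Conjugating by powers of $a_4$, we get $\ell(u_z)=\ell(u_{z/4^k})\to0$ and $\ell(u^-_z)=\ell(u^-_{z/4^k})\to0$. Hence $\eta$ is preserved by all the $u_z$ and $u_z^-$, and these generate $G^+$.
\end{proof}

Let $\widetilde\nu$ be the lift of $\nu$ to the covering space $G^+$ of $X$. It is a Radon measure, invariant under $\Gamma$ on the left and under $L$ on the right. If $Q\subseteq G^+$ is compact, the projection $Qg\to X$ has fibers of cardinality at most $\#(\Gamma\cap QQ^{-1})$, whatever $g$ is. Since $\nu$ is finite,
\begin{equation}\label{bound:eq}
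\sup_{g\in G^+}\widetilde\nu(Qg)<\infty .
\end{equation}
The following packing argument is the main step.

\begin{lemma}\label{packing:lemma}
If a Borel set $Z\subseteq\partial\matH^3$ has zero area, then $\widetilde\nu\{g: g(\infty)\in Z\}=0$.
\end{lemma}
\begin{proof}
Suppose not. Then there is a compact set $K\subseteq G^+$ with $\widetilde\nu(K)>0$ and $g(\infty)\in Z\setminus\calP$ for all $g\in K$. We may take $K$ so small that the sets $Ku_z$, $z\in\Lambda$, are pairwise disjoint.

Let $\lambda$ be the image of $\widetilde\nu|_K$ under $g\mapsto g(\infty)$. It is a nonzero singular measure on the sphere. For a singular positive measure, the ratio between the measure and the area of a shrinking disc tends to infinity at almost every center, with respect to that measure~\cite[Theorem 7.15]{Rudin}. Denoting the chordal distance by $d$, we can thus find $g_0\in K$ such that
\begin{equation}\label{density:eq}
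\lim_{t\to+\infty}t^2\,\widetilde\nu(E_t)=\infty,\qquad\text{where } E_t=\{g\in K: d(g(\infty),g_0(\infty))<1/t\}.
\end{equation}

Let $t\geq1$ and $g\in E_t$, and write $g_0^{-1}g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$. The entries are bounded in terms of $K$. If $w_0,w\in\matC^2$ are the first columns of $g_0$ and $g$, then
$$
|\gamma|=|\det(w_0,w)|=\tfrac12\,|w_0|\,|w|\;d(g(\infty),g_0(\infty)) ,
$$
so $t\gamma$ is bounded as well. For $|z|\leq t$, the element
$$
a_t^{-1}(g_0^{-1}g\,u_z)\,a_t=\begin{pmatrix}\alpha&\beta/t\\ t\gamma&\delta\end{pmatrix}u_{z/t}
$$
therefore lies in a compact set $Q$ depending only on $K$. In other words,
$$
E_t\,u_z\subseteq g_0a_t\,Q\,a_t^{-1}\qquad\text{whenever } |z|\leq t .
$$

Let $o=(0,1)\in\matC\times\R_{>0}=\matH^3$. The geodesic ray $t\mapsto g_0a_t(o)$ ends at $g_0(\infty)\notin\calP$, so it leaves every horoball $B_p$ that it enters. Hence there is a compact set $Q'\subseteq G^+$ such that $g_0a_t\in\Gamma Q'$ for arbitrarily large $t$. For these $t$, the disjointness of the sets $E_tu_z$, $z\in\Lambda$, and the invariance of $\widetilde\nu$ give
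$$
\#\{z\in\Lambda:|z|\leq t\}\cdot\widetilde\nu(E_t)\leq\widetilde\nu(g_0a_tQa_t^{-1})\leq\widetilde\nu(Q'Qa_t^{-1}).
$$
The right-hand side is bounded by~\eqref{bound:eq}, while the number of lattice points grows like $t^2$. This contradicts~\eqref{density:eq}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigidity:prop}]
Let $D\subseteq\matC$ be a fundamental parallelogram for $\Lambda$ centered at $0$. For $0<s<1$, consider the following averages with respect to Lebesgue measure:
\begin{itemize}
\item $\overline\nu$ is the average of $\nu u_z$ over $z\in D$;
\item $\overline\nu_s$ is the average of $\overline\nu a_t$ over the complex disc $|t-1|<s$;
\item $\nu_s$ is the average of $\nu u_z$ over $z\in sD$.
\end{itemize}
They all have mass $\|\nu\|$. As $s\to0$, we have $\overline\nu_s\to\overline\nu$ and $\nu_s\to\nu$ in the weak-* topology. Since $z\mapsto\nu u_z$ is $\Lambda$-periodic, $\overline\nu$ is invariant under the whole group $\{u_z:z\in\matC\}$. So is $\overline\nu_s$, because $a_t$ normalizes this group.

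We claim that $\overline\nu_s\ll m$. Let $W\subseteq X$ be an $m$-null Borel set. The map $G^+\to\partial\matH^3$, $g\mapsto g(\infty)$, is a smooth fiber bundle, whose fiber through $g$ is parametrized by $(z,t)\mapsto gu_za_t$. By Fubini's theorem there is a set $Z\subseteq\partial\matH^3$ of zero area such that
$$
\{(z,t)\in\matC\times\matC^*:\Gamma gu_za_t\in W\}
$$
is Lebesgue-null whenever $g(\infty)\notin Z$. By Lemma~\ref{packing:lemma}, this is the case for $\nu$-almost every $\Gamma g$. Integrating against $\nu$ gives $\overline\nu_s(W)=0$, as claimed.

Lemma~\ref{mautner:lemma} now yields $\overline\nu_s=\|\nu\|m$, and letting $s\to0$ we get $\overline\nu=\|\nu\|m$. The measure $\nu_s$ is $L$-invariant and satisfies $\nu_s\leq s^{-2}\,\overline\nu\ll m$. So $\nu_s=\|\nu\|m$ by the same lemma, and letting $s\to0$ again we get $\nu=\|\nu\|m$.
\end{proof}

\subsection{Uniqueness}

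\begin{cor}\label{unique:cor}
If $N$ is not commensurable with the Gieseking manifold, every efficient cycle $\mu$ of $N$ equals $\mu_\eq/(2v_n)$.
\end{cor}
\begin{proof}
By Proposition~\ref{mass:prop} and (V3), it is enough to show that the $R$-invariant measure $|\mu|$ is $G$-invariant. For $n\geq4$ this follows from Lemma~\ref{dense:lemma}, since the stabilizer of $|\mu|$ is closed.

Let $n=3$. The set $X_j=\{\Gamma g\in X: g(\xi_j)\notin\calP\}$ is $L_j$-invariant and has full $m$-measure. By Proposition~\ref{rigidity:prop}, the restriction of $|\mu|$ to $X_j$ equals $\kappa_jm$ for some $\kappa_j\geq0$. Evaluating on $X_0\cap\dots\cap X_3$, we see that the $\kappa_j$ have a common value $\kappa$. So $|\mu|=\kappa m$ on $X_0\cup\dots\cup X_3$.

The complement of this union in $X$ consists of simplices with all vertices in $\calP$, so it is countable. On the other hand, $|\mu|$ has no atoms: an atom of a finite $R$-invariant measure has a finite $R$-orbit, which Lemma~\ref{orbit:lemma} excludes. Thus $|\mu|=\kappa m$ on $X$. Being also invariant under the reflection $r_0$, the measure $|\mu|$ is $G$-invariant.
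\end{proof}

\section{Manifolds with atomic efficient cycles}\label{nonunique:sec}

In the next three subsections, $n=3$ and $T$ is a decomposition of $N$ into $k$ regular ideal tetrahedra. Then $\|N\|=k$ by (V3). Let $\Delta_1,\dots,\Delta_k\in\calP^4$ be positively oriented lifts of the tetrahedra, so that $\mu_T$ is the measure defined by the projection of $\sum_j\alt\Delta_j$.

We take the horoballs so small that they just cut off the four corners of each tetrahedron. Let $Y=\bigcup_pB_p$, and let $\pi\colon Y\to\calP$ send $B_p$ to $p$. This map induces a chain map $\pi_*\colon C_*(Y)\to C_*(\calP)$, which commutes with alternation.

\subsection{A fundamental cycle lying over the triangulation}

\begin{lemma}\label{cycle:lemma}
There is an alternating chain $b\in C_3(Y)$ which projects to a fundamental cycle of $(N,V_0)$ and satisfies $\pi_*b=\sum_j\alt\Delta_j$.
\end{lemma}
\begin{proof}
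The closure of $N\setminus V_0$ is made of truncated tetrahedra glued along hexagons. Cut each of these hexagons into triangles by diagonals. The boundary of the truncation of $\Delta_j$ becomes an oriented triangulated sphere with vertices in $Y$. Let $s_j\in C_2(Y)$ be the sum of the alternations of its oriented triangles. It is a cycle.

Alternation kills tuples with a repeated entry, so the four corner triangles do not contribute to $\pi_*s_j$. The hexagon in an oriented face $(p,q,r)$ contributes an alternating $2$-chain on the set $\{p,q,r\}$. This is a multiple of $\alt(p,q,r)$, and comparing boundaries shows that the coefficient is $1$. Hence $\pi_*s_j=\alt\partial\Delta_j$.

Let $p_j$ be the first vertex of $\Delta_j$, choose $y_j\in B_{p_j}$, and set $b=\sum_j\alt(y_j\otimes s_j)$. Only the face opposite to $p_j$ survives in $\alt(p_j\otimes\partial\Delta_j)$, so $\pi_*b=\sum_j\alt\Delta_j$.

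If each $y_j$ is replaced with an interior point $x_j$ of the truncation of $\Delta_j$, the projection of $b$ becomes the straightened alternating fundamental cycle of a triangulation of the closure of $N\setminus V_0$. This replacement changes $b$ by a boundary, because
$$
y_j\otimes s_j-x_j\otimes s_j=\partial(x_j\otimes y_j\otimes s_j).
$$
So $b$ also projects to a fundamental cycle.
\end{proof}

\subsection{Averaging in the cusps}
The chain $b$ has too many simplices, but the excess lies in the kernel of $\pi_*$. We will make it cancel by spreading out the vertices.

\begin{lemma}\label{average:lemma}
There are $\Gamma$-equivariant maps $A_i\colon Y\to\R[Y]$, $i\geq 1$, such that:
\begin{enumerate}
\item $A_i(y)$ is a formal convex combination of points of $B_{\pi(y)}(i)$;
\item if $\pi(y)=\pi(y')$, then $\|A_i(y)-A_i(y')\|\to0$ as $i\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
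It suffices to define $A_i$ on one horoball $B_p$ from each $\Gamma$-orbit, equivariantly with respect to its stabilizer $\Gamma_p\cong\Z^2$. This group acts freely on $B_p$. Choose a set $W\subseteq B_p$ of orbit representatives and points $z_i\in B_p(i)$, and let $F_i=\{1,\dots,i\}^2\subseteq\Gamma_p$. Set
$$
A_i(\gamma w)=\frac1{i^2}\sum_{\eta\in\gamma F_i}\eta z_i\ \in\R[Y]\qquad(\gamma\in\Gamma_p,\ w\in W).
$$
Equivariance and (1) are clear. For fixed $\gamma$ and $\gamma'$, the symmetric difference of $\gamma F_i$ and $\gamma'F_i$ has $O(i)$ elements, which gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{explicit:thm}}

\begin{varthm}[Theorem~\ref{explicit:thm}]
If $n=3$ and $T$ is a decomposition of $N$ into regular ideal tetrahedra, then $\mu_T$ is an efficient cycle of $N$.
\end{varthm}
\begin{proof}
Extend $A_i$ linearly to $C_*(Y)$ by setting
$$
A_i(y_0,\dots,y_q)=A_i(y_0)\otimes\dots\otimes A_i(y_q).
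$$
This is a chain map, because the coefficients of each $A_i(y)$ add up to $1$. It commutes with alternation and with $\Gamma$. The usual prism operator
$$
(y_0,\dots,y_q)\longmapsto\sum_{l=0}^q(-1)^l\,y_0\otimes\dots\otimes y_l\otimes A_i(y_l)\otimes\dots\otimes A_i(y_q)
$$
is a $\Gamma$-equivariant chain homotopy from the identity to $A_i$, and it preserves each subcomplex $C_*(B_p)$.

Let $c_i$ be the projection of $A_ib$ to $N$, where $b$ is given by Lemma~\ref{cycle:lemma}. By the above, $c_i$ is a straight alternating fundamental cycle of $(N,V_0)$. Since $A_i$ maps $C_*(B_p)$ into $C_*(B_p(i))$, the boundary of $c_i$ lies in $V_i$. Thus $c_i$ is a fundamental cycle of $(N,V_i)$.

The kernel of $\pi_*$ in $C_3(Y)$ is spanned by the differences of tuples $\tau=(y_0,\dots,y_3)$ and $\tau'=(y'_0,\dots,y'_3)$ with the same image in $\calP^4$. For such a difference, Lemma~\ref{average:lemma} gives
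$$
\|A_i\tau-A_i\tau'\|\leq\sum_{l=0}^3\|A_i(y_l)-A_i(y'_l)\|\longrightarrow0 .
$$
Choose $\tau_j\in Y^4$ with $\pi_*\tau_j=\Delta_j$. The fixed chain $b-\sum_j\alt\tau_j$ belongs to the kernel of $\pi_*$, so
\begin{equation}\label{close:eq}
\Big\|A_ib-\sum_{j=1}^k\alt(A_i\tau_j)\Big\|\longrightarrow0 .
\end{equation}
Each $A_i\tau_j$ is a convex combination of simplices, so~\eqref{close:eq} gives $\limsup\|c_i\|\leq k=\|N\|$. The sequence $c_i$ is therefore minimizing. The horoballs $B_p(i)$ shrink to $p$ in $\overline{\matH^3}$, so the simplices of $A_i\tau_j$ tend uniformly to $\Delta_j$. Using~\eqref{close:eq} again, we conclude that $\Theta(c_i)\to\mu_T$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:thm}}
(1) Let $c_i$ be a minimizing sequence. The measures $\Theta(c_i)$ are bounded in norm, so they lie in a weak-* compact metrizable set. The limit of any convergent subsequence is an efficient cycle, and it equals $\mu_\eq/(2v_n)$ by Corollary~\ref{unique:cor}. Hence the whole sequence converges to $\mu_\eq/(2v_n)$.

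(2) By Lemma~\ref{orbit:lemma}, some point $\Gamma g$ has a finite $R$-orbit, and $\Gamma'=\Gamma\cap gRg^{-1}$ has finite index $d$ in $\Gamma$. The group $\Gamma'$ freely permutes the tiles $gr\Delta_0$, $r\in R$, so $M=\Gamma'\backslash\matH^3$ has a decomposition $T$ into regular ideal tetrahedra. Theorem~\ref{explicit:thm} provides a minimizing sequence $c_i$ for $M$ converging to $\mu_T$.

Let $\rho\colon M\to N$ be the covering map. It is proper, and $\|M\|=d\|N\|$ by (V3), so the chains $\rho_*c_i/d$ form a minimizing sequence for $N$. By Corollary~\ref{bounded:cor}, they converge to $\rho_*\mu_T/d$. This efficient cycle is finitely supported. The sign of each atom is given by its orientation, so no cancellation occurs and $\Gamma g$ is an atom. In particular, $\rho_*\mu_T/d$ is not equidistributed. \qed

\begin{rem}
In case (2) the failure of uniqueness can be seen without smearing. If $\Delta_0$ has vertices $\infty,0,1,\omega$, where $\omega=e^{i\pi/3}$, then $R\cap G^+$ has finite index in the arithmetic group $\mathrm{PGL}_2(\Z[\omega])$. Hence $R$ is commensurated by the dense subgroup $\mathrm{PGL}_2(\mathbb{Q}(\omega))$ of $G^+$. This subgroup preserves the set of points of $\reg(N)$ with finite $R$-orbit, which is therefore infinite. We have just shown that each of these points is an atom of a finitely supported efficient cycle. So $N$ has infinitely many efficient cycles.
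\end{rem}

\end{document}
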